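\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Var{\mathbb{V}{\rm ar}\,}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\dd{{\rm d}}
\def\iprob{\stackrel{\Prob}{\to}}
\def\idist{\stackrel{d}{\to}}
\allowdisplaybreaks

\begin{document}

\title{A criterion for functional convergence of the number of occupied boxes in the Bernoulli sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Bernoulli sieve, $n$ balls are thrown into boxes whose probabilities come from stick-breaking with a random factor $W$. Let $K_n^*(t)$, $t\in[0,1]$, count the occupied boxes with at most $n^t$ balls. Alsmeyer, Iksanov and Marynych proved functional limit theorems for this process under a moment condition on $\log(1-W)$ and left open whether it is needed. By a result of Iksanov and Kondratenko, it is not when $\log W$ has finite variance. We show that, for \emph{every} nondegenerate $W$, the process is a time-reversed renewal process minus an explicit deterministic function, up to an error that vanishes uniformly on any scale on which $K_n^*(1)$ is tight after centering. This removes the moment condition in all cases and adds the boundary cases of tail index $1$ and $0$. It also gives a converse: a nondegenerate functional limit exists if and only if $|\log W|$ is attracted to a stable law or has a slowly varying tail. The main tool is a maximal inequality for perturbed random walks whose constant depends neither on the law of the step nor on that of the perturbation.
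\end{abstract}

\section{Introduction}

\subsection{The Bernoulli sieve and its cut points}

Let $W_1,W_2,\ldots$ be independent copies of a random variable $W\in(0,1)$, and put $V_0:=1$ and $V_j:=W_1\cdots W_j$. The cut points $V_j$ divide $(0,1]$ into boxes $(V_j,V_{j-1}]$ of lengths
$$p_j^*\ :=\ W_1\cdots W_{j-1}(1-W_j),\quad j\in\N.$$
Throw $n$ uniform points, the balls, into $(0,1]$, independently of each other and of the boxes. This is Gnedin's \emph{Bernoulli sieve} \cite{G}. Given $(p_j^*)$, it is an infinite occupancy scheme in the sense of Karlin \cite{Kar}. With $Z_{n,j}^*$ the number of balls in box $j$, we study
$$K_n^*(t)\ :=\ \#\{j:1\le Z^*_{n,j}\le n^t\},\quad t\in[0,1].$$
Thus $K_n^*:=K_n^*(1)$ is the number of occupied boxes. We will compare this process with
$$H_n^*(t)\ :=\ \#\{j\ge0: n^{-1}\le V_j\le n^{t-1}\},\qquad H_n^*:=H_n^*(1),$$
which counts the points of the random walk $(|\log V_j|)_{j\ge0}$ backwards from the level $\log n$.

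The only standing assumption is that $W$ is \emph{nondegenerate}, that is, not a.s.\ constant. The law of $\log W$ may be lattice.

\subsection{Topologies and notation}

The space $D[0,1]$ of c\`adl\`ag functions, with a jump at $1$ allowed, carries the $J_1$- or the weaker $M_1$-topology; see \cite{Whitt}. Both are given by metrics dominated by the uniform distance, and convergence to a continuous limit is uniform in both. We write $\Longrightarrow$ for weak convergence of processes, $\idist$ and $\iprob$ for convergence in distribution and in probability, $\|\cdot\|_p$ for the $L^p$-norm and $[x]$ for the integer part. As in \cite{AIM}, a star marks quantities that belong to the Bernoulli sieve.

\subsection{From Ewens permutations to general stick-breaking}

If $W$ has density $\theta x^{\theta-1}$, the nonzero box counts are distributed as the cycle lengths of a Ewens permutation. The Brownian limit of $K_n^*(\cdot)$ is then due to DeLaurentis and Pittel \cite{DP} for $\theta=1$ and to Hansen \cite{H} for all $\theta>0$.

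For nonlattice $\log W$, the single variable $K_n^*$ was studied in \cite{G,GINR,GIM}. Gnedin, Iksanov and Marynych \cite{GIM} showed that it has a nondegenerate limit law, after centering and scaling, if $|\log W|$ is attracted to a stable law or has a slowly varying tail. When $\E|\log(1-W)|<\infty$, this condition is also necessary \cite[Theorems 2.1 and 2.3]{GINR}.

Functional limit theorems were obtained by Alsmeyer, Iksanov and Marynych \cite{AIM}. Their main result \cite[Theorem 2.2]{AIM} covers the domains of attraction of index $\alpha\in(1,2]$ under the condition
\begin{equation}\label{mom}
\E|\log(1-W)|^a<\infty\quad\text{for some }a>0.
\end{equation}
They note that the finite-dimensional distributions converge without \eqref{mom} and leave open whether the processes do \cite[Remark 2.3]{AIM}. The best later result known to us is a functional central limit theorem for perturbed random walks by Iksanov and Kondratenko \cite[Theorem 2.14]{IK}. Combined with the approximation in \cite{AIM}, it removes \eqref{mom} when $\log W$ has finite variance.

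\section{Main results and discussion}\label{main}

For $t\in[0,1]$, put
$$w_n(t):=\int_{(1-t)\log n}^{\log n}\Prob\{|\log(1-W)|\le y\}\,\dd y,\qquad \overline w_n(t):=t\log n-w_n(t).$$
Our first result assumes neither moments nor regular variation.

\begin{Theorem}\label{coupling}
Let $a_n>0$, and let $n\to\infty$ along any infinite set of integers. Then $(K_n^*-b_n)/a_n$ is tight for some real $b_n$ if and only if $(H_n^*-\lambda_n\log n)/a_n$ is tight for some real $\lambda_n$. In that case $a_n\to\infty$ and, for any such $\lambda_n$,
\begin{equation}\label{eq:coupling}
\frac1{a_n}\sup_{t\in[0,1]}\big|K_n^*(t)-H_n^*(t)+\lambda_n\overline w_n(t)\big|\ \iprob\ 0.
\end{equation}
Moreover, $\Var K_n^*\sim\Var H_n^*$ for every nondegenerate $W$.
\end{Theorem}

Thus tightness at the single time $t=1$ ties the whole occupancy process to the renewal process. To state the resulting limit theorems, let $\mu:=\E|\log W|$, let $\ell$ denote a function slowly varying at infinity, and consider the condition
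\begin{equation}\label{rv}
\Prob\{|\log W|>x\}\ \sim\ x^{-\alpha}\ell(x),\quad x\to\infty.
\end{equation}

\begin{Theorem}\label{flt}
In each of the cases {\rm(A1)--(A4)} below, as $n\to\infty$,
\begin{gather}
\Big(\frac{K_n^*(t)-\lambda_nw_n(t)}{a_n}\Big)_{t\in[0,1]}\ \Longrightarrow\ (Y(t))_{t\in[0,1]},\label{eq:flt}\\
\Big(\frac{\lambda_n\log n}{a_n}\Big(\frac{K_n^*(t)}{K_n^*}-\frac{w_n(t)}{w_n(1)}\Big)\Big)_{t\in[0,1]}\ \Longrightarrow\ (Y(t)-tY(1))_{t\in[0,1]}.\label{eq:bridge}
\end{gather}
\begin{description}
\item[(A1)] $\sigma^2:=\Var\log W<\infty$. Here $\lambda_n=1/\mu$, $a_n=(\mu^{-3}\sigma^2\log n)^{1/2}$, $Y$ is a standard Brownian motion, and the topology is $J_1$.

\item[(A2)] $\E(\log W)^2=\infty$ and $\E(\log W)^2\1_{\{|\log W|\le x\}}\sim\ell(x)$. Here $\lambda_n=1/\mu$ and $a_n=\mu^{-3/2}c(\log n)$, where $c(x)\to\infty$ and $x\ell(c(x))\sim c(x)^2$. The limit and the topology are as in {\rm(A1)}.

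\item[(A3)] \eqref{rv} holds with $\alpha\in(1,2)$. Here $\lambda_n=1/\mu$ and $a_n=\mu^{-1-1/\alpha}c(\log n)$, where $c(x)\to\infty$ and $x\ell(c(x))\sim c(x)^\alpha$. The topology is $M_1$, and $Y$ is the $\alpha$-stable L\'evy process with
$$\log\E e^{iuY(1)}=\int_0^\infty(e^{-iux}-1+iux)\,\alpha x^{-\alpha-1}\,\dd x.$$

\item[(A4)] \eqref{rv} holds with $\alpha=1$, and $\mu$ is finite or infinite. Choose $d(x)\to\infty$ such that $x\,\Prob\{|\log W|>d(x)\}\sim\E(|\log W|\wedge d(x))$. Here $\lambda_n=1/\E(|\log W|\wedge d(\log n))$ and $a_n=\lambda_nd(\log n)$. The topology is $M_1$, and $Y$ is the $1$-stable L\'evy process with
$$\log\E e^{iuY(1)}=\int_0^\infty\big(e^{-iux}-1+iu(x\wedge1)\big)\,x^{-2}\,\dd x.$$
\end{description}
In two further cases, \eqref{eq:flt} holds with $\lambda_n=0$ and $a_n=1/\Prob\{|\log W|>\log n\}$.
\begin{description}
\item[(A5)] \eqref{rv} holds with $\alpha\in(0,1)$. The topology is $J_1$, and $Y(t)=W_\alpha^\leftarrow(1)-W_\alpha^\leftarrow(1-t)$, where $W_\alpha^\leftarrow$ is the inverse of a subordinator with Laplace exponent $\Gamma(1-\alpha)z^\alpha$.

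\item[(A6)] \eqref{rv} holds with $\alpha=0$. The topology is $M_1$, and $Y(t)=\cE\1_{\{t=1\}}$ with $\cE$ standard exponential.
\end{description}
\end{Theorem}

The list is complete, and $M_1$ cannot be replaced by $J_1$ anywhere in it.

\begin{Theorem}\label{criterion}
The following assertions are equivalent.
\begin{description}
\item[(i)] For some $a_n>0$ and $b_n\in\R$, $(K_n^*-b_n)/a_n$ has a nondegenerate limit law.
\item[(ii)] For some $a_n>0$ and continuous functions $b_n(\cdot)$, the processes $(K_n^*(\cdot)-b_n(\cdot))/a_n$ converge weakly in the $M_1$-topology to a process whose value at $1$ is nondegenerate.
\item[(iii)] One of the conditions {\rm(A1)--(A6)} holds.
\end{description}
Assertion {\rm(ii)} holds with $J_1$ in place of $M_1$ if and only if {\rm(A1)}, {\rm(A2)} or {\rm(A5)} holds.
\end{Theorem}

\begin{Rem}
Parts (A1)--(A3) are \cite[Theorem 2.2]{AIM}, with the same centering and scaling but without \eqref{mom}. Two entries are not new and are listed for completeness: (A1) follows from \cite{AIM,IK}, and (A5) is \cite[Theorem 2.5]{AIM}. To our knowledge, the following are new: Theorem \ref{coupling}; (A2) and (A3) without \eqref{mom}; (A4) and (A6) as functional statements; and the implication (i)$\Rightarrow$(iii) when $\E|\log(1-W)|=\infty$.
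\end{Rem}

\begin{Rem}
The tails of $|\log W|$ and $|\log(1-W)|$ concern opposite ends of $(0,1)$ and can be prescribed separately. If the second is equivalent to $1/\log x$, then \eqref{mom} fails and $\overline w_n(1)\sim\log n/\log\log n$. In (A1)--(A3), the deterministic correction in \eqref{eq:coupling} is then much larger than $a_n$.

Theorem \ref{coupling} also applies outside the six cases. The proof of \eqref{eq:flt} and \eqref{eq:bridge} works along any subsequence on which the hypotheses of Lemma \ref{inversion} hold, so that $Y$ need not be stable.
\end{Rem}

We now describe the approach. Two ideas are borrowed. From \cite{AIM} we take the approximation of $K_n^*(\cdot)$ by the time-reversed counting function of a perturbed random walk. From \cite{GIM} we take the decomposition of that function into a sum of martingale differences and a renewal shot noise, and the splitting of the shot noise at a fixed level.

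In \cite{AIM}, condition \eqref{mom} makes a union bound for the martingale term summable. We replace the union bound by a standard dyadic chaining, stopped at a mesh determined by the truncated moments of the step. With this mesh the estimate holds for all laws with one constant. For the shot noise we use no limit theorem. We observe instead that a centered renewal process is monotone up to a small error, so that its supremum is controlled by its terminal value. This is why one-dimensional tightness suffices, and it leads to the converse.

Section \ref{prw} states the results on perturbed random walks, and Section \ref{karlin} treats the sampling error. Proofs follow in Sections \ref{proofs3} and \ref{proofs2}. Facts about ordinary renewal processes are proved in the Appendix.

\section{Perturbed random walks}\label{prw}

Let $(\xi_j,\eta_j)_{j\in\N}$ be independent copies of a vector $(\xi,\eta)$ with positive, arbitrarily dependent components, and let $F$ be the distribution function of $\eta$. Put $S_0:=0$, $S_j:=\xi_1+\ldots+\xi_j$, $T_j:=S_{j-1}+\eta_j$ and, for $x\in\R$,
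$$\nu(x):=\sum_{j\ge0}\1_{\{S_j\le x\}},\qquad N(x):=\sum_{j\ge1}\1_{\{T_j\le x\}},\qquad A(x):=\sum_{j\ge1}F(x-S_{j-1}).$$
Further, let $U(x):=\E\nu(x)$ and $X:=N-A$. For $I=(x,y]$ we write $N(I):=N(y)-N(x)$, and likewise for $\nu$, $A$ and $X$.

We need a scale for $\nu(L)$ that is defined for every $\xi$. Let $m_i(x):=\E(\xi\wedge x)^i$ for $i=1,2$. The functions $m_1(x)$ and $x^2/m_2(x)$ are continuous and nondecreasing, and there is no interval on which both are constant. Their product is at least $x$ and vanishes at $0+$. Hence, for $L>0$, the equation
$$\beta^2m_1(\beta)/m_2(\beta)=L$$
has a unique solution $\beta=\beta(L)\le L$, which is continuous in $L$. Define
\begin{equation}\label{scale}
m:=m_1(\beta),\qquad k:=\frac Lm=\frac{\beta^2}{m_2(\beta)},\qquad s:=\frac\beta m.
\end{equation}
The letters $\beta,m,k,s$ always denote these functions of $L$. One may think of $k$ as a center for $\nu(L)$ and of $s$ as a scale. Clearly $\beta,k\to\infty$ as $L\to\infty$, and
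\begin{equation}\label{basic}
\sqrt k\le s\le k,\qquad k\,\Prob\{\xi>\beta\}\le1.
\end{equation}

Call a family of random variables $\Xi(L)$ \emph{negligible} if, for every $\eps>0$,
$$\big\|\big(|\Xi(L)|-\eps|\nu(L)-k|\big)^+\big\|_2=o(s),\quad L\to\infty.$$
Here $L$ may be restricted to a sequence. Finite sums of negligible families are negligible, and so is any family with $\|\Xi(L)\|_2=o(s)$.

\begin{Theorem}\label{prwthm}
For any law of $(\xi,\eta)$, the following family is negligible:
$$\Delta(L)\ :=\ \sup_{0\le x\le L}\Big|N(x)-\nu(x)+\frac1m\int_0^x(1-F(y))\,\dd y\Big|.$$
\end{Theorem}

The next result justifies the term ``negligible''.

\begin{Prop}\label{transfer}
Let $\xi$ be nondegenerate and $\Xi(L)$ negligible.
\begin{description}
\item[(a)] Suppose that $\Theta(L)-(\nu(L)-k)$ is negligible and that $(\Theta(L)-g)/f$ is tight along a sequence $L\to\infty$, for some $f=f(L)>0$ and $g=g(L)\in\R$. Then, along this sequence, $s=O(f)$, $(\nu(L)-k)/f$ is tight, and $\Xi(L)/f\iprob0$.
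\item[(b)] $\E\,\Xi(L)^2=o(\Var\nu(L))$ as $L\to\infty$.
\end{description}
\end{Prop}

Theorem \ref{prwthm} rests on two estimates. In both, $\eta$ may take the value $\infty$, so that $F$ may be defective.

\begin{Prop}\label{local}
Let $\eta\in[0,\infty]$, $l\in\N$, $h>0$ and $I=(x,x+h]$. Then $\E N(I)\le U(h)$ and
\begin{equation}\label{eq:local}
\max\big(\E N(I)^l,\,\E A(I)^l\big)\ \le\ l!\,(2U(h))^{l-1}\,\E N(I).
\end{equation}
For fixed $h$, the variable $\omega_N(h,L):=\sup_{x\le L}N((x-h,x])$ and its analogue $\omega_\nu(h,L)$ have $L^2$-norm $o(s)$ as $L\to\infty$.
\end{Prop}

\begin{Prop}\label{maximal}
There is an absolute constant $C$ such that, for $\eta\in(0,\infty]$ and all $L>0$,
$$\E\sup_{0\le x\le L}X(x)^4\ \le\ C\,\Prob\{\eta<\infty\}\,s^4.$$
\end{Prop}

\section{The Karlin occupancy scheme: a pathwise approximation}\label{karlin}

Let $(p_j)_{j\in\N}$ be deterministic positive probabilities, define $Z_{n,j}$ and $K_n(t)$ as before, and put $\rho(x):=\#\{j:p_j\ge1/x\}$. The following is a variant of \cite[Proposition 4.1]{AIM}. We need it in this form because $s(\log n)$ may grow arbitrarily slowly.

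\begin{Prop}\label{approx}
For every $n\in\N$,
$$\sup_{t\in[0,1]}\big|K_n(t)-\big(\rho(n)-\rho(n^{1-t})\big)\big|\ \le\ B_n+\sup_{0<x\le n}\big(\rho(x)-\rho(x/4)\big),$$
where the random variable $B_n$ satisfies $\|B_n\|_2\le2\sum_{j\ge1}\exp(-|\log(np_j)|/2)$.
\end{Prop}

\begin{proof}
Call box $j$ bad if either $np_j<1$ and $Z_{n,j}\ge1$, or $np_j\ge1$ and $|Z_{n,j}-np_j|\ge np_j/2$. By the inequalities of Markov and Chebyshev, this has probability at most $4\min(np_j,1/(np_j))$. Minkowski's inequality gives the stated bound for the number $B_n$ of bad boxes.

Note that $\rho(n)-\rho(n^{1-t})=\#\{j:1\le np_j<n^t\}$, and consider a box that is not bad. If $np_j<1$ or $np_j\ge2n^t$, it contributes neither to this count nor to $K_n(t)$. If $1\le np_j\le n^t/2$, it contributes to both. All other boxes satisfy $y\le np_j<4y$ with $y:=\max(1,n^t/2)$, so there are at most $\rho(n/y)-\rho(n/(4y))$ of them.
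\end{proof}

\section{Proofs for Section \ref{prw}}\label{proofs3}

Let $\cF_j:=\sigma((\xi_i,\eta_i):i\le j)$. Then $\nu(L)=\inf\{j:S_j>L\}$ is a stopping time. The letter $C$ denotes absolute constants.

\begin{proof}[Proof of Proposition \ref{local}]
The strong Markov property at the first visit to $I$ gives $\E\nu(I)\le U(h)$. As $\eta_j$ and $S_{j-1}$ are independent,
$$\E N(I)=\E A(I)=\int_{[0,\infty)}\E\nu(I-y)\,\dd F(y)\le U(h).$$
Let either $\chi_j:=\1_{\{T_j\in I\}}$ for all $j$, or $\chi_j:=\Prob\{T_j\in I\,|\,\cF_{j-1}\}$ for all $j$. Then $\sum_j\chi_j$ equals $N(I)$ or $A(I)$, respectively. In both cases $\chi_j\in[0,1]$ is $\cF_j$-measurable. The last display, applied to the walk restarted at $S_j$, yields
$$\E\Big(\sum_{i\ge j}\chi_i\,\Big|\,\cF_j\Big)\le1+U(h)\le2U(h).$$
Now \eqref{eq:local} follows from $(\sum_j\chi_j)^l\le l!\sum_{j_1\le\ldots\le j_l}\chi_{j_1}\cdots\chi_{j_l}$ by summing out $j_l,\ldots,j_2$ in turn.

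Partition $(-\infty,L]$ into intervals $I_i$ of length $h$. Then $\omega_N(h,L)\le2\max_iN(I_i)$, and so
$$\E\,\omega_N(h,L)^4\le16\sum_i\E N(I_i)^4\le C\,U(h)^3U(L).$$
By Lemma \ref{renewalfn} and \eqref{basic}, $\|\omega_N(h,L)\|_4=O(k^{1/4})=o(s)$. The choice $\eta=0$ gives the claim for $\omega_\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal}]
Let $I$ have length $h$. Then $X(I)$ is the sum of the martingale differences $\1_{\{T_j\in I\}}-\Prob\{T_j\in I\,|\,\cF_{j-1}\}$, whose squares add up to at most $N(I)+A(I)$. By Burkholder's inequality and \eqref{eq:local},
\begin{equation}\label{fourth}
\E X(I)^4\ \le\ C\,\E(N(I)+A(I))^2\ \le\ C\,U(h)\,\E N(I).
\end{equation}

Let $\cP_i$ be the partition of $(0,L]$ into $2^i$ intervals of length $h_i:=2^{-i}L$. Let $r$ be the largest $i\ge0$ with $h_i\ge\beta^2/L$; it exists because $\beta\le L$. Put $q:=\Prob\{\eta<\infty\}$. Lemma \ref{renewalfn} gives, for $i\le r$,
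\begin{equation}\label{levels}
U(h_i)\le3k2^{-i},\qquad U(h_r)\le\frac{6\beta^2}{Lm}=\frac{6s^2}k,\qquad\sum_{I\in\cP_i}\E N(I)\le qU(L)\le2qk.
\end{equation}
Each $(0,x]\subset(0,L]$ is a disjoint union of at most one member of each of $\cP_0,\ldots,\cP_r$ and a subinterval of a member of $\cP_r$. Since $X(0)=0$ and $N,A$ are nondecreasing,
$$\sup_{0\le x\le L}|X(x)|\ \le\ \sum_{i=0}^r\max_{I\in\cP_i}|X(I)|+\max_{I\in\cP_r}\big(N(I)+A(I)\big).$$
Bound the fourth power of each maximum by the sum of the fourth powers. Then \eqref{fourth}, \eqref{eq:local} with $l=4$, and \eqref{levels} yield
$$\Big\|\sup_{0\le x\le L}|X(x)|\Big\|_4\ \le\ C\sum_{i\ge0}(qk^22^{-i})^{1/4}+C\,(qs^6k^{-2})^{1/4}\ \le\ Cq^{1/4}s.$$
The last step uses $k\le s^2$ for the series and $s\le k$ for the remaining term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prwthm}]
Fix $h>0$ and put $q:=1-F(h)$.

\smallskip\noindent\textsc{The martingale term.}
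Replace each $\eta_j\le h$ by $\infty$, and let $\widehat X$ be the resulting version of $X$. Then
$$X(x)-\widehat X(x)=\sum_{j\ge1}\Big(\1_{\{\eta_j\le h\wedge(x-S_{j-1})\}}-F\big(h\wedge(x-S_{j-1})\big)\Big).$$
The $j$th summand equals $\1_{\{\eta_j\le h\}}-F(h)$ if $j\le\nu(x-h)$, vanishes if $j>\nu(x)$, and is at most $1$ in modulus otherwise. Hence
$$\sup_{0\le x\le L}|X(x)-\widehat X(x)|\ \le\ \max_{i\le\nu(L)}\Big|\sum_{j=1}^i\big(\1_{\{\eta_j\le h\}}-F(h)\big)\Big|+\omega_\nu(h,L).$$
By Doob's inequality and Wald's second identity, the maximum has second moment at most $4qU(L)\le8qs^2$. Apply Proposition \ref{local} to $\omega_\nu$ and Proposition \ref{maximal} to $\widehat X$. This gives $\limsup_{L\to\infty}s^{-1}\|\sup_{0\le x\le L}|X(x)|\|_2\le Cq^{1/4}$. Since $h$ is arbitrary,
\begin{equation}\label{Xsmall}
\Big\|\sup_{0\le x\le L}|X(x)|\Big\|_2=o(s).
\end{equation}

\noindent\textsc{The shot noise term.}
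Put $R(x):=\nu(x)-x^+/m$ for $x\in\R$. For $x\ge0$ we have $A(x)=\int\nu(x-y)\,\dd F(y)$ and $\int(x-y)^+\,\dd F(y)=\int_0^xF(y)\,\dd y$. Therefore
$$N(x)-\nu(x)+\frac1m\int_0^x(1-F(y))\,\dd y\ =\ X(x)+\int\big(R(x-y)-R(x)\big)\,\dd F(y).$$
Let $x\le L$. The range $y\le h$ contributes at most $\omega_\nu(h,L)+h/m$ to the modulus of the last integral, and the range $y>h$ at most $2q\sup_{z\le L}|R(z)|$. By Lemma \ref{endpoint},
$$\Delta(L)\ \le\ \sup_{0\le x\le L}|X(x)|+\omega_\nu(h,L)+\frac hm+4qQ+2q|\nu(L)-k|,$$
where $\|Q\|_2\le4s$. Also $h/m=hs/\beta=o(s)$. Given $\eps>0$, take $h$ so large that $2q\le\eps$. Then \eqref{Xsmall} and Proposition \ref{local} give
$$\limsup_{L\to\infty}s^{-1}\big\|\big(\Delta(L)-\eps|\nu(L)-k|\big)^+\big\|_2\le16q.$$
It remains to let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Write $R:=\nu(L)-k$. By definition, every negligible family tends to $0$ in probability after division by $s+|R|$.

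(a) Apply this to $\Theta-R$. By Lemma \ref{endpoint}, $\Prob\{|\Theta|\le17s\}\ge1/9$ for large $L$. By tightness, $\Prob\{|\Theta-g|\le Mf\}>8/9$ for some constant $M$. The two events intersect, so $|g|\le17s+Mf$, and $\Theta/(s+f)$ is tight. With probability tending to one, $|R|\le|\Theta|+(s+|R|)/2$. Hence $R/(s+f)$ is tight, and every negligible family is $o(s+f)$ in probability.

If $f/s\to0$ along a subsequence, it would follow that $(R-g)/s\iprob0$ along it. This contradicts Lemma \ref{nondeg}. Thus $s=O(f)$, and (a) follows.

(b) Let $v^2:=\Var\nu(L)$. It is finite by \eqref{eq:local} and positive for large $L$ by Lemma \ref{nondeg}. Since $(\nu(L)-U(L))/v$ is tight, part (a) with $\Theta=R$ shows that $s=O(v)$ and that $R/v$ is tight. So $U(L)-k=O(v)$ and $\|R\|_2=O(v)$. Finally, $\|\Xi\|_2\le\eps\|R\|_2+o(s)$ for every $\eps>0$.
\end{proof}

\section{Proofs for Section \ref{main}}\label{proofs2}

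Take $\xi_j=|\log W_j|$, $\eta_j=|\log(1-W_j)|$ and $L=\log n$. Then $p_j^*=e^{-T_j}$, and
$$\rho^*(x):=\#\{j:p_j^*\ge1/x\}=N(\log x),\qquad H_n^*(t)=\nu(L)-\nu\big(((1-t)L)-\big).$$

\begin{Lemma}\label{sieve}
The family $\Delta_n^*:=\sup_{t\in[0,1]}|K_n^*(t)-H_n^*(t)+\overline w_n(t)/m|$ is negligible.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{approx} given $(p_j^*)$. Since $\nu$ has unit jumps,
$$\Delta_n^*\ \le\ B_n^*+\omega_N(\log4,L)+2\Delta(L)+1.$$
By Proposition \ref{local}, $\|N(I)\|_2\le2U(1)$ for every $I$ of length one. Hence
$$\|B_n^*\|_2\ \le\ 2\Big\|\sum_{j\ge1}e^{-|T_j-L|/2}\Big\|_2\ \le\ 2\sum_{i\in\mathbb Z}e^{-(|i|-1)/2}\big\|N((L+i-1,L+i])\big\|_2\ =\ O(1).$$
The claim now follows from Proposition \ref{local} and Theorem \ref{prwthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coupling}]
By Lemma \ref{sieve}, Proposition \ref{transfer}(a) applies both to $\Theta=K_n^*+\overline w_n(1)/m-k$ and to $\Theta=H_n^*-k$. So either tightness assumption implies that $s=O(a_n)$, that $(H_n^*-k)/a_n$ is tight, and that $\Delta_n^*/a_n\iprob0$. This proves the equivalence, the relation $a_n\to\infty$, and \eqref{eq:coupling} for $\lambda_n=1/m$.

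If $(H_n^*-\lambda_nL)/a_n$ is tight for another choice of $\lambda_n$, then $|\lambda_n-1/m|L=O(a_n)$. Since $0\le\overline w_n(t)\le\overline w_n(1)=o(L)$, relation \eqref{eq:coupling} persists.

The standard deviations of $K_n^*$ and $H_n^*$ differ by at most $\|\Delta_n^*\|_2$. By Proposition \ref{transfer}(b), this is $o((\Var H_n^*)^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flt}]
Part (A5) is \cite[Theorem 2.5]{AIM}.

\smallskip\noindent\textsc{Proof of (A1)--(A4).}
We first check that
\begin{equation}\label{hyp}
a_n\to\infty,\qquad a_n=o(\lambda_nL),\qquad\lambda_n(L-S_{[\lambda_nL]})/a_n\ \idist\ Y(1).
\end{equation}
In (A1), $a_n/\lambda_n=\sigma(L/\mu)^{1/2}$. In (A2) and (A3), $c$ is regularly varying with index $1/\alpha$, where $\alpha=2$ in (A2), and so $a_n/\lambda_n\sim c(L/\mu)$. In these cases \eqref{hyp} is the classical limit theorem for sums in a domain of attraction \cite[Section XVII.5]{F}.

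In (A4), $m_1(x)/\Prob\{\xi>x\}$ is regularly varying with index $1$, and $d$ exists as its asymptotic inverse. Write $d=d(L)$. Then $a_n=d/m_1(d)\to\infty$, and Karamata's theorem gives
$$\frac{a_n}{\lambda_nL}=\frac dL\sim\frac{d\,\Prob\{\xi>d\}}{m_1(d)}\to0.$$
Moreover, for $x>0$,
$$\lambda_nL\,\Prob\{\xi>xd\}\to\frac1x,\qquad\frac{\lambda_nL}{d^2}\,\E\xi^2\1_{\{\xi\le xd\}}\to x,\qquad\lambda_nL\,\E(\xi\wedge d)=L.$$
By the convergence criterion for null arrays \cite[Chapter IV]{P}, $(S_{[\lambda_nL]}-L)/d$ converges to the infinitely divisible law with L\'evy measure $x^{-2}\dd x$ on $(0,\infty)$, no Gaussian part, and zero drift for the truncation $x\wedge1$. This proves \eqref{hyp}.

By Lemma \ref{inversion}, $((H_n^*(t)-\lambda_nLt)/a_n)_{t\in[0,1]}\Longrightarrow Y$ in $M_1$. Theorem \ref{coupling} turns this into \eqref{eq:flt}. For continuous $Y$, the convergence also holds in $J_1$.

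Let $Y_n$ be the left-hand side of \eqref{eq:flt}. The left-hand side of \eqref{eq:bridge} equals
$$\frac{\lambda_nL}{K_n^*}\Big(Y_n(t)-\frac{w_n(t)}{w_n(1)}Y_n(1)\Big).$$
Here $w_n(t)/L\to t$ uniformly, and $K_n^*/(\lambda_nL)\iprob1$ by \eqref{eq:flt} and \eqref{hyp}. The map $y\mapsto(y(t)-ty(1))_{t\in[0,1]}$ is continuous in both topologies, and \eqref{eq:bridge} follows.

\smallskip\noindent\textsc{Proof of (A6).}
As in Darling \cite{D}, one step dominates. The time $\tau:=\inf\{j:\xi_j>L\}$ is geometric with mean $a_n$, so $\tau/a_n\idist\cE$. Wald's identity and Karamata's theorem give
$$\E S_{\tau-1}=a_n\E\xi\1_{\{\xi\le L\}}=a_nm_1(L)-L=o(L).$$
Fix $t<1$. With probability tending to one, $S_{\tau-1}<(1-t)L$, and then $H_n^*(t)=0$ and $H_n^*(1)=\tau$. On this event the nondecreasing function $H_n^*(\cdot)/a_n$ is within $M_1$-distance $1-t$ of $(\tau/a_n)\1_{\{1\}}$. Thus $H_n^*(\cdot)/a_n\Longrightarrow Y$ in $M_1$, and Theorem \ref{coupling} applies with $\lambda_n=0$.
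\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Theorem \ref{flt} gives (iii)$\Rightarrow$(ii), and evaluation at $1$ gives (ii)$\Rightarrow$(i). Assume (i). By Theorem \ref{coupling}, $a_n\to\infty$ and $(\nu(\log n)-b_n')/a_n$ has a nondegenerate limit law for suitable $b_n'$. For real $x>0$ and $n=[e^x]$, we have $0\le\nu(x)-\nu(\log n)$, with mean at most $U(1)$. So the convergence extends to real arguments, and (iii) follows from Lemma \ref{converse}.

The $J_1$-version of (ii) holds in (A1), (A2) and (A5) by Theorem \ref{flt}. Conversely, suppose that it holds with scaling $a_n'$. Then (iii) holds; let $a_n$ and $Y$ be as in Theorem \ref{flt}. By convergence of types, $a_n/a_n'\to\gamma\in(0,\infty)$. By \eqref{eq:coupling}, the largest jump of $K_n^*(\cdot)/a_n'$ tends to $0$ in probability, so the $J_1$-limit is continuous. The difference of two independent copies of $K_n^*(\cdot)/a_n'$ therefore has a continuous limit. This limit has the finite-dimensional distributions of $\gamma(Y-Y')$, with $Y'$ an independent copy of $Y$. Since $Y-Y'$ has jumps in (A3), (A4) and (A6), these cases are excluded.
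\end{proof}

\section{Appendix}

The following five lemmas concern only the walk $(S_j)$. The notation is that of Section \ref{prw}.

\begin{Lemma}\label{renewalfn}
We have $U(L)\le2k$, and $U(h)\le3h/m$ for all $h\ge\beta^2/L$.
\end{Lemma}

\begin{proof}
Wald's identity and $\sum_{j\le\nu(h)}(\xi_j\wedge h)\le2h$ give Erickson's bound $U(h)\le2h/m_1(h)$, see \cite{E}. The first claim follows because $m_1(L)\ge m$. Now let $h\ge\beta^2/L=m_2(\beta)/m$. Since $(y-h)^+\le y^2/(4h)$,
$$m\ \le\ m_1(h)+\E\big((\xi\wedge\beta)-h\big)^+\ \le\ m_1(h)+\frac{m_2(\beta)}{4h}\ \le\ m_1(h)+\frac m4.$$
Hence $U(h)\le8h/(3m)$.
\end{proof}

\begin{Lemma}\label{endpoint}
There is a random variable $Q=Q(L)$ with $\|Q\|_2\le4s$ such that
$$\sup_{0\le x\le L}|\nu(x)-x/m|\ \le\ |\nu(L)-k|+2Q.$$
Furthermore, $\Prob\{|\nu(L)-k|\le16s\}\ge1/8$ whenever $k\ge2$.
\end{Lemma}

\begin{proof}
Let $\overline S_j:=\sum_{i\le j}(\xi_i\wedge\beta)$ and $Q:=s+m^{-1}\max_{j\le\nu(L)}|\overline S_j-jm|$. By Doob's inequality and Wald's second identity, the maximum has second moment at most $4m_2(\beta)U(L)\le8\beta^2$. So $\|Q\|_2\le(1+\sqrt8)s\le4s$.

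Let $e(x)$ be the Lebesgue measure of $[0,x]\cap\bigcup_{j:\,\xi_j>\beta}(S_{j-1}+\beta,S_j]$. Then $x-e(x)$ lies between $\overline S_{\nu(x)-1}$ and $\overline S_{\nu(x)}$, which differ by at most $\beta$. Hence
\begin{equation}\label{monotone}
\big|\nu(x)-x/m+e(x)/m\big|\le Q,\quad0\le x\le L.
\end{equation}
Since $e$ is nonnegative and nondecreasing,
$$|\nu(x)-x/m|\le Q+e(L)/m\le2Q+|\nu(L)-k|.$$

By \eqref{monotone}, $\Prob\{\nu(L)-k>16s\}\le\Prob\{Q>16s\}\le1/16$. It remains to show that $\Prob\{\nu(L)>k-4s\}\ge3/16$. This is trivial if $k\le4s$. Otherwise let $j:=[k-4s]$, so that $jm\le L-4\beta$. By \eqref{basic} and Chebyshev's inequality,
$$\Prob\{\nu(L)>k-4s\}=\Prob\{S_j\le L\}\ge\Prob\{S_j=\overline S_j\}-\Prob\{\overline S_j>L\}\ge\Big(1-\frac1k\Big)^k-\frac{km_2(\beta)}{16\beta^2}.$$
For $k\ge2$, the right-hand side is at least $1/4-1/16$.
\end{proof}

\begin{Lemma}\label{nondeg}
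If $\xi$ is nondegenerate, there are no sequence $L\to\infty$ and constants $g(L)$ such that $(\nu(L)-g(L))/s\iprob0$.
\end{Lemma}

\begin{proof}
Otherwise there are integers $j\ge0$ and $i\ge1$, depending on $L$, such that $i=o(s)$ and
$$\Prob\{S_j\le L<S_{j+i}\}=\Prob\{j<\nu(L)\le j+i\}\to1.$$
As $\E((S_{j+i}-S_j)\wedge\beta)\le im=o(\beta)$, we get $(S_j-L)/\beta\iprob0$. In particular $j\to\infty$, because $L\ge\beta\to\infty$. The variables $\xi_1/\beta,\ldots,\xi_j/\beta$ form a null array. By the criterion for convergence to a degenerate law \cite[Chapter IV]{P},
$$j\,\Prob\{\xi>\beta\}\to0,\qquad j\,\Var(\xi\wedge\beta)=o(\beta^2),\qquad jm-L=o(\beta).$$
The third relation gives $j\sim k$, and then the second gives $m_1(\beta)^2/m_2(\beta)\to1$.

This is impossible. If $\E\xi^2<\infty$, the ratio tends to $(\E\xi)^2/\E\xi^2<1$. If $\E\xi^2=\infty$, it tends to $0$, since $m_1(\beta)\le x+(m_2(\beta)\Prob\{\xi>x\})^{1/2}$ for every $x>0$.
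\end{proof}

The next lemma is the usual inversion argument. For stable limits, the convergence of the first process goes back to \cite{B,HR}.

\begin{Lemma}\label{inversion}
Let $L\to\infty$ along a sequence, and let $\lambda,f>0$ depend on $L$, with $f\to\infty$ and $f=o(\lambda L)$. Suppose that $\lambda(L-S_{[\lambda L]})/f\idist Y(1)$ for a L\'evy process $Y$. Then both
$$\Big(\frac{\nu(Lt)-\lambda Lt}f\Big)_{t\in[0,1]}\quad\text{and}\quad\Big(\frac{\nu(L)-\nu(((1-t)L)-)-\lambda Lt}f\Big)_{t\in[0,1]}$$
converge weakly to $Y$ in the $M_1$-topology.
\end{Lemma}

\begin{proof}
Put $x_L(t):=S_{[\lambda Lt]}/L$ and $\gamma_L:=\lambda L/f\to\infty$. For arrays with i.i.d.\ rows, convergence of the row sums implies $J_1$-convergence of the partial sum processes to the corresponding L\'evy process \cite[Theorem 16.14]{Kal}. Applied to $(\lambda\xi_j-1)/f$, this gives $\gamma_L(x_L-{\rm id})\Longrightarrow-Y$ in $D[0,\infty)$.

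By \cite[Theorem 13.7.1]{Whitt}, if functions $x_L$ are unbounded above and $\gamma_L(x_L-{\rm id})\to y$ in $M_1$, with $\gamma_L\to\infty$ and $y(0)=0$, then their first passage time functions satisfy $\gamma_L(x_L^{-1}-{\rm id})\to-y$ in $M_1$. Here $x_L^{-1}(t)=\nu(Lt)/(\lambda L)$. Skorohod's representation gives the first claim, since $Y$ is a.s.\ continuous at $1$.

The second process is the image of the first under $y\mapsto(y(1)-y((1-t)-))_{t\in[0,1]}$, where $y(0-):=0$. This map reflects the completed graph, apart from vertical end segments of lengths $|y(0)|$ and $|y(1)-y(1-)|$. It is therefore $M_1$-continuous at every $y$ for which both lengths vanish. It also preserves the law of a L\'evy process.
\end{proof}

For nonlattice $\xi$, the last lemma is part of \cite[Proposition A.1]{GINR}. We include a proof that covers all laws. Its third step is the argument of Darling and Kac \cite{DK}.

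\begin{Lemma}\label{converse}
Suppose that $f(L)\to\infty$ and $(\nu(L)-g(L))/f(L)\idist\zeta$ as $L\to\infty$ through the reals, with $\zeta$ nondegenerate. Then either $\E\xi^2\1_{\{\xi\le x\}}$ varies slowly, or $\Prob\{\xi>x\}$ varies regularly with index $-\alpha$ for some $\alpha\in[0,2)$.
\end{Lemma}

\begin{proof}
Clearly $\xi$ is nondegenerate. By Proposition \ref{transfer}(a), $s=O(f)$ and $g-k=O(f)$. In particular, $g/f$ is bounded below for large $L$.

\smallskip\noindent\textsc{Step 1.}
Suppose that $g/f\to\infty$ along some sequence, and argue along it. Then $f=o(k)$ and $\beta=O(fm)$. For nonnegative integers $i=O(f)$ we have $i\,\Prob\{\xi>\beta\}\le i/k\to0$ and $i\,m_2(\beta)=o(\beta^2)$. Hence $(S_i-im)/(fm)\iprob0$. Put
$$\zeta_L:=\frac{L-S_{[k]}-(g-k)m}{fm}.$$
For $x\in\R$, apply the preceding law of large numbers to the steps between $[k]$ and $[g+xf]$. This gives
$$\Prob\{\nu(L)>g+xf\}=\Prob\{S_{[g+xf]}\le L\}=\Prob\{\zeta_L+o_\Prob(1)\ge x\}.$$
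Thus $\zeta_L\idist\zeta$. So $-\zeta$ is a limit of centered row sums of a nonnegative null array. It is therefore infinitely divisible with L\'evy measure on $(0,\infty)$ and, being nondegenerate, unbounded above.

Since $(\nu(L)-g)/f\ge-g/f$ and $\zeta$ is unbounded below, $g/f$ cannot stay bounded along any sequence. Hence $\zeta_L\idist\zeta$ through the reals. The continuous function $k(L)$ takes all large integer values, so $\xi$ is attracted to a stable law. The conclusion follows from \cite[Section XVII.5]{F}.

\smallskip\noindent\textsc{Step 2.}
Suppose now that $g/f$ is bounded for large $L$, and let $g/f\to\gamma$ along a sequence. Along it, $\nu(L)/f\idist\zeta+\gamma$. We show that the support of $\zeta+\gamma$ has infimum $0$.

Assume first that $f\,\Prob\{\xi>\delta L\}\to0$ for every $\delta>0$, and hence for some $\delta=\delta(L)\to0$. Let $S'$ be the walk with steps $\xi_j\wedge\delta L$, let $m'$ be their mean, and let $\nu'$ be its first passage time over $L$. Since $\nu(L)/f$ is tight, $\Prob\{\nu(L)=\nu'\}\to1$. Moreover $L<S'_{\nu'}\le(1+\delta)L$, and Wald's identities give
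$$\E(S'_{\nu'}-m'\nu')^2\le\delta L\,m'\,\E\nu'\le\delta(1+\delta)L^2.$$
So $m'\nu(L)/L\iprob1$, which contradicts the nondegeneracy of $\zeta$.

Hence $f\,\Prob\{\xi>\delta L\}\ge\delta$ along a subsequence, for some fixed $\delta>0$. Let $\eps>0$. Among the first $[\eps f]$ steps, the number that exceed $\delta L$ stochastically dominates a binomial variable whose limit is Poisson with mean $\eps\delta$. If this number exceeds $1/\delta$, then $\nu(L)\le\eps f$. Therefore $\Prob\{\zeta+\gamma\le\eps\}>0$, as claimed.

This determines $\gamma$, so $\nu(L)/f\idist\zeta+\gamma$ through the reals.

\smallskip\noindent\textsc{Step 3.}
By \eqref{eq:local} with $\eta=0$ and the subadditivity of $U$, the variables $\nu(L)/U(L)$ are bounded in $L^2$. They have mean one, so they cannot tend to $0$ in probability along any sequence. Hence $U/f$ is bounded, and $U/f\to\E(\zeta+\gamma)>0$ by uniform integrability. Thus $\nu(L)/U(L)\idist\zeta_0$ with $\zeta_0$ nondegenerate.

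Let $\cE$ be an independent standard exponential variable and $\theta(L):=1-\E e^{-\xi/L}$. Then $\Prob\{\nu(L\cE)>j\}=(1-\theta(L))^j$. So $\theta(L)\nu(L\cE)$ has mean one and converges in distribution to $\cE$. The nondecreasing functions $G_L(t):=\theta(L)U(Lt)$ satisfy $\E G_L(\cE)=1$, whence $G_L(t)\le e^t$.

Let $G$ be a subsequential limit of $G_L$, given by Helly's theorem. Then $G(\cE)\zeta_0$, with independent factors, is standard exponential. So both factors are a.s.\ positive and
$$\E G(\cE)^{iu}\;\E\zeta_0^{iu}=\Gamma(1+iu)\ne0,\quad u\in\R.$$
This determines the law of $G(\cE)$, and hence $G$ at its continuity points. Consequently $G_L\to G>0$ at these points as $L\to\infty$. It follows that $U(Lt)/U(L)$ has a positive finite limit for all but countably many $t>0$. By \cite[Theorem 1.4.1]{BGT}, $U$ is regularly varying with some index $\alpha$, and $G(t)=G(1)t^\alpha$.

Monotonicity and subadditivity of $U$ give $\alpha\in[0,1]$. If $\alpha=1$, the last display makes $\zeta_0$ degenerate. So $\theta(L)\sim G(1)/U(L)$ is regularly varying with index $-\alpha\in(-1,0]$. The Tauberian theorem \cite[Corollary 8.1.7]{BGT} then gives $\Prob\{\xi>x\}\sim\theta(x)/\Gamma(1-\alpha)$.
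\end{proof}

\end{document}
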